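# Exact breathers and unbounded openings in the helicoidal model of DNA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the opening of base pairs in the helicoidal DNA model of Barbi, Cocco and Peyrard, without truncating its Lagrangian. We first prove that the approximate breather with a twist kink has an exact, exponentially localized counterpart at rest, under explicit conditions on the phonon spectrum. We compute its untwisting, which is about 2.4 times larger than the original estimate at equal amplitude. We then treat openings of arbitrary size in thermal equilibrium. They are governed by the index $\nu=[4G_0/k_BT-(\Gamma/k_BT)^2]^{1/2}$, where $G_0$ is the curvature constant and $\Gamma$ the torque. At zero torque the denaturation transition is of first order if $\nu>1$, continuous if $0<\nu\le1$, and of infinite order if $\nu=0$. The chain cannot melt if $\nu^2<0$. With the original parameters, melting is discontinuous.

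## I. Introduction.

The Peyrard–Bishop model [1] describes the local opening of DNA with one variable per base pair. Barbi, Cocco and Peyrard [2] added the twist angle, so that the geometry couples opening to unwinding. By a multiple-scale expansion they obtained a small radial breather accompanied by an angular kink, and they followed it numerically. Later work simulated larger bubbles [3] and examined travelling waves in the continuum limit [4].

However, the solution of [2] is formal, it is derived from truncated equations, and its amplitude does not exceed a tenth of an angström. Exact breathers are known in other lattices at weak coupling [5], including lattices with acoustic phonons [6], and at small amplitude [7,8]. We know of no such result for this model.

Large openings have been studied through transfer integrals, in versions of the model without the three-body curvature term. Cocco and Monasson [9] found a first-order-like transition numerically and noted that it was not proved. Barbi, Lepri, Peyrard and Theodorakopoulos [10] concluded from finite-size scaling that the underlying transition is of infinite order.

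Our aim is to establish the link between opening and untwisting rigorously, at both ends of the amplitude range. Section III constructs exact breathers with their kinks (Theorem 1). The construction reveals a second-harmonic resonance in the parameters of [2], and shows that a 7% overtwist removes it. Section IV determines the distribution of arbitrarily large openings, the twist that survives, and the order of the transition (Theorem 2). The curvature term, introduced in [2] only to exclude zig-zag states, turns out to decide this order.

The reduction in Section III follows the spirit of [7,8]. Section IV uses barrier functions of Lamperti type [11]. It is known that an inverse-square potential gives variable unbinding exponents [12], and such potentials have been proposed for DNA on the basis of excluded volume [13]. It is also known that a torque acts as an imaginary flux and creates an inverse-square attraction [14]. Here the inverse-square term is derived from the local mechanics of the discrete model, with its exact coefficient and with control of all errors.

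## II. The helicoidal model.

Base pair $n$ has radius $r_n$ and angle $\varphi_n$, and $\theta_n=\varphi_n-\varphi_{n-1}$ is the twist. The Lagrangian is $\sum_n m(\dot r_n^2+r_n^2\dot\varphi_n^2)-U$, with

$$U=\sum_n\Big[D\big(e^{-\alpha(r_n-R_0)}-1\big)^2+K(\ell_n-L)^2+G_0(\theta_{n+1}-\theta_n)^2-\Gamma\theta_n\Big],\tag{1}$$

$$\ell_n^2=h^2+r_n^2+r_{n-1}^2-2r_nr_{n-1}\cos\theta_n,\qquad L^2=h^2+4R_0^2\sin^2(\Theta_0/2).$$

The torque $\Gamma$ acts only on the ends of the chain. The *reference values* are those of [2]: $D=0.04$ eV, $\alpha=4.45$ Å$^{-1}$, $K=1$ eV Å$^{-2}$, $R_0=10$ Å, $h=3.4$ Å, $\Theta_0=36^\circ$, $G_0=50$ eV and $\Gamma=0$.

In this section and the next, the units of length, energy and time are $1/\alpha$, $2D$ and $(m/D\alpha^2)^{1/2}$. We write $K$ for $K/D\alpha^2$. The reference values become $K=1.2625$, $R_0=44.5$, $h=15.13$ and $L=31.39$.

Consider a uniform helix $r_n=R$, $\theta_n=\Theta$, with rod length $\ell$. Put

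$$x=e^{R_0-R},\quad g=2(1-\cos\Theta),\quad f=K(1-L/\ell),\quad k=KLR^2/\ell^3,\quad G=G_0/DR^2 .$$

The helix is an equilibrium when $fgR=x^2-x$ and $\Gamma=fR^2\sin\Theta$. Its elastic constants are

$$K_{yy}=\tfrac14kg^2-f\cos\Theta,\qquad K_{\phi\phi}=k\sin^2\Theta+f\cos\Theta,\qquad K_{y\phi}=(kg+2f)\sin\Theta,$$

and its uniform radial frequency is given by $\omega_0^2=2x^2-x+kg^2+fg$.

Let $u=1-\cos q$, $a=\omega_0^2-2K_{yy}u$ and $b=2K_{\phi\phi}u+4Gu^2$. The dynamical matrix $J$ acts on the displacements $(\delta r,R\,\delta\varphi)$, and the static Hessian $J_0$ on $(y,s)=(\delta r,R\,\delta\theta)$:

$$J=\begin{pmatrix}a&iK_{y\phi}\sin q\\-iK_{y\phi}\sin q&b\end{pmatrix},\qquad J_0=\begin{pmatrix}a&\frac12K_{y\phi}(1+e^{iq})\\ \frac12K_{y\phi}(1+e^{-iq})&K_{\phi\phi}+2Gu\end{pmatrix}.$$

Direct expansion gives $\det(J-\omega_0^2)=-u\,d(u)$, where

$$d(u)=2P\omega_0^2+(4K_{yy}K_{\phi\phi}-K_{y\phi}^2)u+8K_{yy}Gu^2,\qquad P=K_{y\phi}^2/\omega_0^2-K_{yy}.$$

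Let $\mathcal U(y,s)$ be the energy per site of uniform states. Its Hessian at the helix is $H=J_0(0)$. With $\mathbf c=(\mathcal U_{yyy},\mathcal U_{yys})$, define

$$Q=\tfrac14\,\mathbf c\cdot H^{-1}\mathbf c-\frac{\mathcal U_{yyy}^2}{24\omega_0^2}-\frac{\mathcal U_{yyyy}}8,\qquad \chi=\frac{\omega_0^2\,\mathcal U_{yys}-K_{y\phi}\,\mathcal U_{yyy}}{4\det H}.\tag{2}$$

Section III uses four conditions.

- **(A)** $J_0(q)>0$ for all $q$: the helix is stable.
- **(B)** $d(u)>0$ on $[0,2]$: $\omega_0$ is the lower edge of the optical band and lies above the acoustic band.
- **(C)** $J(q)<4\omega_0^2$ for all $q$: the higher harmonics do not resonate.
- **(D)** $Q>0$: the nonlinearity is soft.

## III. Exact breather solutions.

We look for solutions of frequency $\omega=(\omega_0^2-\epsilon^2)^{1/2}$ in the form

$$r_n=R+y_n(\tau),\qquad \varphi_n=n\Theta+\frac1R\Big(\sum_{j\le n}s_j+\phi_n(\tau)\Big),\qquad\tau=\omega t .$$

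Here $y_n$ and $\phi_n$ are even and $2\pi$-periodic, $\phi_n$ has zero mean, and the constants $s_n$ describe the kink. Split $S_n=R^{-1}\partial U/\partial\theta_n$ into its time average $\bar S_n$ and its oscillating part $\tilde S_n$. The full equations of motion hold if

$$\omega^2\Big(y_n''-\frac{r_n\phi_n'^2}{R^2}\Big)+\frac{\partial U}{\partial r_n}=0,\qquad \frac{\omega^2}{R^2}(r_n^2\phi_n')'+\tilde S_n-\tilde S_{n+1}=0,\qquad \bar S_n=0.\tag{3}$$

We take $Z_n=(y_n,\phi_n,s_n)$ in $H^2\times H^2\times\mathbb R$ and the left sides of (3) in $L^2\times L^2\times\mathbb R$. Sequences are measured by $\|Z\|_\eta=\sup_n e^{\eta|n|/2}\|Z_n\|$. The left sides are analytic near $Z=0$, uniformly for small $\eta\ge0$. Their linearization has symbol $J_0(q)$ on the time averages and $J(q)-j^2\omega^2$ on the harmonic $j\ge1$.

*Reduction to one real sequence.* By (A)–(C), the only singular block at $\epsilon=0$ is $j=1$, $q=0$. Let $Y_n$ be the coefficient of $\cos\tau$ in $y_n$. We replace the right side of the first equation in (3) by $\mu(B_n-Y_n)\cos\tau$, where $B$ is a given sequence. The determinant of the block $j=1$ becomes $-u\,d(u)+\mu(b-\omega_0^2)$ at $\epsilon=0$. Since $b<\omega_0^2$ near $u=0$, we can fix a small $\mu>0$ that makes it negative for all $q$.

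The modified symbol is now an invertible operator-valued trigonometric polynomial. Its inverse is analytic in a strip, so it has an exponentially decaying kernel. The implicit function theorem gives a unique small solution $Z(B,\epsilon^2)$, analytic with bounds uniform in $\eta$. This solves (3) exactly when

$$E(B):=\mu\big(B-Y(B)\big)=0 .$$

Each Taylor term of $Z$ or $E$ is built from finitely many convolutions and local products. It therefore has a translation-invariant, exponentially decaying kernel.

Uniqueness gives two symmetries. The shift $\tau\to\tau+\pi$ shows that $E$ is odd in $B$ and that $s$ is even in $B$. Also, for $n_0=0$ or $\frac12$, the reduction commutes with the reflection

$$(y_n,\phi_n,s_n)\to(y_{2n_0-n},-\phi_{2n_0-n},s_{2n_0+1-n}).$$

*The linear term.* The symbol of the linear part of $E$ is

$$\frac{\mu\det(J-\omega^2)}{\det(J-\omega^2)+\mu(b-\omega^2)} .$$

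By (B), the numerator, a polynomial in $u$, has one simple zero near $0$ and no other zero near $[0,2]$. This zero is $u=-\eta^2/2$, with

$$\eta^2=\epsilon^2/P+O(\epsilon^4),$$

and we use this value of $\eta$ from now on. The symbol equals $(\eta^2+2u)\,e(u,\epsilon^2)$, where $e$ is analytic and nonvanishing and $e(0,0)=P$. Note that $2u$ is the symbol of $-\Delta$, the discrete Laplacian with reversed sign.

*The cubic term.* We only need the sum of its kernel at $\epsilon=0$, so we take $B$ constant and work in the unweighted space. Reflection then gives $\phi=0$. Write $y=Y\cos\tau+y_0+y_2\cos2\tau+O(Y^3)$. At second order,

$$\binom{y_0}{s}=-\frac{Y^2}4H^{-1}\mathbf c,\qquad y_2=\frac{\mathcal U_{yyy}Y^2}{12\omega_0^2}.$$

In particular $s=-\chi Y^2$ at this order. The first harmonic of the radial equation gives

$$E=\mathcal U_{yyy}Y\big(y_0+\tfrac12y_2\big)+\mathcal U_{yys}Ys+\tfrac18\mathcal U_{yyyy}Y^3+O(Y^5)=-QB^3+O(B^5).$$

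*Solution of the reduced equation.* Divide $E=0$ by the symbol $e$ and put $B=\eta(2P/Q)^{1/2}A$. With $\mathcal K=(1-\eta^{-2}\Delta)^{-1}$, the equation reads

$$A=\mathcal K\big[2A^3+\mathcal R(A)\big].\tag{4}$$

We use the norm $\|A\|_*=\|A\|_\eta+\eta^{-1}\|A_{\cdot+1}-A\|_\eta$. On bounded sets, $\mathcal R$ and its derivative are $O(\eta)$ from $\|\cdot\|_*$ to $\|\cdot\|_\eta$. Indeed, replacing $A_{n+j}$ by $A_n$ in an exponentially decaying kernel costs $O(\eta)$, and the terms of degree five and higher are $O(\eta^2)$.

The kernel of $\mathcal K$ is $\eta^2e^{-\eta'|n|}/(2\sinh\eta')$, where $2\cosh\eta'=2+\eta^2$. Hence $\mathcal K$ is uniformly bounded from $\|\cdot\|_\eta$ to $\|\cdot\|_*$. The sequence $A^0_n=\operatorname{sech}\eta(n-n_0)$ satisfies (4) up to $O(\eta)$.

We claim that $1-6\mathcal K(A^0)^2$ has a uniformly bounded inverse on sequences even about $n_0$. It is a compact perturbation of the identity, so a uniform lower bound suffices. Suppose that even sequences $V$ with $\|V\|_*=1$ have images tending to zero as $\eta\to0$. Their linear interpolants in $X=\eta(n-n_0)$ are uniformly bounded and Lipschitz. A subsequence converges locally uniformly to a bounded even solution of

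$$-V''+V=6\operatorname{sech}^2X\;V .$$

All bounded solutions of this equation are multiples of the odd function $(\operatorname{sech}X)'$, so the limit is zero. Then $\|(A^0)^2V\|_\eta\to0$, which forces $\|V\|_*\to0$, a contradiction.

The contraction principle now gives an exact even solution of (4) with $\|A-A^0\|_*=O(\eta)$. We insert it in $Z(B)$ and again replace $B_{n+j}$ by $B_n$ in the kernels. The result is the following.

**Theorem 1.** *Assume (A)–(D). For every small $\epsilon>0$ and for $n_0=0$ or $\frac12$, the Lagrangian (1) has an exact solution of frequency $(\omega_0^2-\epsilon^2)^{1/2}$ with*

$$y_n=\epsilon\sqrt{2/Q}\,\operatorname{sech}\eta(n-n_0)\cos\omega t+O(\epsilon^2e^{-\eta|n|/2}),\qquad\phi_n=O(\epsilon^2e^{-\eta|n|/2}),$$

$$s_n=-\frac{2\chi}{Q}\,\epsilon^2\operatorname{sech}^2\eta(n-n_0)+O(\epsilon^3e^{-\eta|n|/2}).$$

*Its total twist relative to the helix is constant in time and equals*

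$$\sum_n(\theta_n-\Theta)=-\frac{4\chi\sqrt P}{QR}\,\epsilon+O(\epsilon^2).\tag{5}$$

We check the hypotheses for two helices, both with the reference values of $D,\alpha,K,R_0,h,\Theta_0$. The second is defined by $x=1.6$. Its rod length is the unique root $\ell>L$ of $(1-L/\ell)(\ell^2-h^2)=(x^2-x)R/K$.

| helix | $R$ | $\ell$ | $\Theta$ | $f$ | $K_{yy}$ | $K_{\phi\phi}$ | $K_{y\phi}$ | $\omega_0^2$ |
|---|---|---|---|---|---|---|---|---|
| relaxed | 44.50 | 31.39 | 36° | 0 | 0.0925 | 0.8766 | 0.5697 | 1.370 |
| overtwisted | 44.03 | 32.69 | 38.43° | 0.0503 | 0.0637 | 0.8888 | 0.6546 | 3.954 |

The derivatives in (2) are

$$\mathcal U_{yyy}=x-4x^2+\frac{3KLh^2g^2R}{\ell^5},\qquad \mathcal U_{yyyy}=8x^2-x+\frac{3KLh^2g^2(h^2-4gR^2)}{\ell^7},$$

$$\mathcal U_{yys}=\frac{2K\sin\Theta}R\Big(1-\frac{Lh^2}{\ell^3}+\frac{3Lh^2gR^2}{2\ell^5}\Big).$$

In both cases the last term of $\mathcal U_{yyy}$ is below $0.01$, the last term of $\mathcal U_{yyyy}$ is negative, and $\mathcal U_{yys}>0$. Under (A) we have $\mathbf c\cdot H^{-1}\mathbf c\ge\mathcal U_{yyy}^2/\omega_0^2$. This gives $Q>0.48$ and $Q>1.5$ respectively. Moreover $\chi>0$, so the kink untwists the helix.

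For the relaxed helix, $K_{y\phi}^2=4K_{yy}K_{\phi\phi}$ and $\omega_0^2=1+4K_{yy}$. Therefore

$$\det J_0=K_{\phi\phi}+2Gua,\qquad d(u)=2K_{yy}(4K_{\phi\phi}-\omega_0^2)+8K_{yy}Gu^2,$$

and (A) and (B) hold for all $G\ge0$. At $G=0$ the matrix $4K_{\phi\phi}-J$ has nonnegative diagonal and determinant $2K_{\phi\phi}(2-u)(4K_{\phi\phi}-\omega_0^2)\ge0$. Hence for any $G$ the top of the spectrum is $4K_{\phi\phi}+16G$, attained at $q=\pi$.

Condition (C) thus reads $K_{\phi\phi}+4G<\omega_0^2$, and **Theorem 1 applies to the relaxed helix for $0\le G_0\le9.7$ eV.** At $G_0=50$ eV the optical band is $1.37\le\omega^2\le13.6$. It contains both the second and the third harmonic of the breather, a resonance not noted in [2].

For the overtwisted helix we keep $G_0=50$ eV, so that $G=0.645$. Then

$$\det J_0\ge3.69\times0.888-0.429>0,\qquad d(u)\simeq0.353-0.202u+0.329u^2>0,$$

$$J\le\max(a,b)+K_{y\phi}<14.6<4\omega_0^2 .$$

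**At 7% overtwist, exact breathers therefore exist with all the material constants of [2].**

The theorem also corrects the size of the kink. In [2], the linear system for the mean opening and twist contains $2K_{\phi\phi}$ where $H$ has $K_{\phi\phi}$, because the factor $\frac12$ of a second-order Taylor term is missing. Neglect the small anharmonicity of the rods, as is done there, and take a small carrier wave number. At equal amplitude, the local untwisting is then $2(1+2K_{yy})\simeq2.4$ times larger than predicted in [2].

## IV. Openings of arbitrary size.

We return to physical units, with lengths in Å, and place the chain in a thermal bath. Put

$$\beta=1/k_BT,\qquad\gamma=\beta G_0,\qquad\lambda=\beta\Gamma,\qquad\nu^2=4\gamma-\lambda^2 .$$

Twist angles are taken in $[-\pi,\pi]$, and $D>0$, $G_0\ge0$. We assume $e^{\alpha R_0}>8$, which the reference values amply satisfy. The symbol $\asymp$ means that a ratio is bounded above and below by positive constants.

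*The transfer operator.* Let $z_n=r_ne^{i\varphi_n}$. Integration over the momenta leaves the measure $\prod d^2z_n$, and $\ell_n^2=h^2+|z_n-z_{n-1}|^2$. The backbone alone is therefore an isotropic planar random walk, with step density

$$p(\xi)=Z_*^{-1}\exp\big[-\beta K(\sqrt{h^2+|\xi|^2}-L)^2\big].$$

This density has Gaussian tails. We write $\sigma^2$ for its variance per component. Let $v(r)=e^{-2\alpha(r-R_0)}-2e^{-\alpha(r-R_0)}$ and $w=e^{-\beta Dv}$. On bounded continuous functions, define

$$\mathcal T\psi(\theta,r)=w(r)\,\mathbb E\big[e^{-\gamma(\theta-\theta')^2+\lambda\theta'}\psi(\theta',r')\big],\qquad r'e^{i\theta'}=r+\xi .$$

Then $Z_N=\mathcal T^N1$ is the partition function of a chain with one fixed end, divided by that of separated strands. The binding free energy is $F=\lim N^{-1}\ln Z_N$, and the chain is *bound* if $F>0$. We denote by $\rho$ the limiting mean fraction of closed pairs, those with $r_n\le r_c$ for a fixed $r_c>R_0$.

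Let $\Lambda$ be the spectral radius of $\mathcal T$. After multiplication by a cut-off in $r$, $\mathcal T$ is compact, and $\mathcal T1\to1$ as $r\to\infty$. Its essential spectral radius is thus at most $1$. A positive operator whose spectral radius exceeds its essential spectral radius has a nonnegative eigenvector for that radius [15]. So if $\Lambda>1$ there is a bounded $\psi$ with $\mathcal T\psi=\Lambda\psi$. It is positive because the kernel is, and $\psi\to0$ at infinity because $\Lambda\limsup\psi\le\limsup\psi$.

In all cases $F=\ln\Lambda\ge0$. The upper bound is immediate. For $\Lambda>1$ the lower bound follows from $\psi$. Otherwise, confine the walk to a disc of radius $\bar r$ at distance $\bar r^2$ from the axis, which costs a factor $1-o(1)$ per step as $\bar r\to\infty$. Finally, $F+\ln Z_*$ is convex in $(\beta,\beta D,\gamma,\lambda)$, so $F$ is continuous.

*Expansion far from the axis.* Set $\zeta(\theta)=2\sigma^2\gamma\theta(\lambda+\gamma\theta)$, and choose $r_0\ge4$ with $|\zeta|\le r_0^2/2$. To a function $f(r)$ we associate

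$$H_f(\theta,r)=e^{-\gamma\theta^2}\big(1+\zeta(\theta)/r^2\big)f(r)\qquad(r\ge r_0),$$

extended by $H_f(\theta,r_0)$ for $r<r_0$. Suppose that $|f^{(j)}|\le C(\kappa+1/r)^jk$ for $0\le j\le3$, where $0\le\kappa\le1$ and the function $k>0$ satisfies $|k'|\le Ck$. Then, for $r\ge2r_0$,

$$\mathcal TH_f-H_f=e^{-\gamma\theta^2}\Big[\frac{\sigma^2}2\mathcal Bf+O\big((\kappa^3+r^{-3})k\big)\Big],\qquad\mathcal B=\partial_r^2+\frac1r\partial_r-\frac{\nu^2}{r^2}.\tag{6}$$

To prove this, note that $k(r')\le k(r)e^{C|\xi|}$ for $r'\ge r_0$. Steps with $|\xi|>r/2$ therefore contribute $O(r^{-3}k)$. So do the factor $w-1$ and the term $\zeta(\theta')/r'^2$, since $|\zeta(\theta')|\le C|\xi|/r$.

After extracting $e^{-\gamma\theta^2}$, it remains to average $e^{(\lambda+2\gamma\theta)\theta'-2\gamma\theta'^2}f(r')$. We expand this to second order in $\xi$. The remainder is at most $C(\kappa+1/r)^3k\,|\xi|^3e^{C|\xi|}$. By isotropy, the average of the Taylor polynomial is

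$$f+\frac{\sigma^2}2\Big[f''+\frac{f'}r+\frac{(\lambda+2\gamma\theta)^2-4\gamma}{r^2}f\Big]=\Big(1+\frac{\zeta(\theta)}{r^2}\Big)f+\frac{\sigma^2}2\mathcal Bf,$$

which gives (6).

Physically, far from the axis each twist angle has variance $\sigma^2/r^2$. The curvature energy then acts as an inverse-square repulsion.

*The case $\nu^2<0$.* Take $f=s-\frac12$ with $s=\operatorname{sech}\big(\frac{|\nu|}3\ln(r/\bar r)\big)$, and $k=1$, $\kappa=0$. Then

$$r^2\mathcal Bf=|\nu|^2\big[\tfrac19(s-2s^3)+s-\tfrac12\big].$$

The bracket is concave in $s$ and positive at $s=\frac12$ and $s=1$. For large $\bar r$, (6) gives $\mathcal TH_f\ge H_f+c\bar r^{-2}$ wherever $f\ge0$. The positive part of $H_f$ thus satisfies $\mathcal TH_f^+\ge(1+c')H_f^+$, and $F>0$.

*The ground state for $\nu\ge0$.* Let $F>0$ be small, and define $\kappa$ by $\Lambda=1+\sigma^2\kappa^2/2$, so that $F\asymp\kappa^2$. The constants in this step are uniform on compact sets of parameters with $\nu^2\ge0$.

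Let $\mathsf K_\nu$ be the modified Bessel function. The bound $|\mathsf K_\nu'(t)|\le C(1+1/t)\mathsf K_\nu(t)$ and Bessel's equation show that (6) applies to

$$f_+=\mathsf K_\nu(\kappa r/2)(1-r^{-1/2}),\qquad f_-=\mathsf K_\nu(2\kappa r)(1+r^{-1/2}),\qquad f_0=1-r^{-1/2}.$$

For any function $k$,

$$\mathcal B\big[k(1\pm r^{-1/2})\big]=(1\pm r^{-1/2})\mathcal Bk\pm\big(\tfrac14kr^{-5/2}-k'r^{-3/2}\big).$$

Since $\mathsf K_\nu$ decreases, it follows that

$$\mathcal Bf_+\le\tfrac14\kappa^2f_+-cr^{-5/2}f_+,\qquad\mathcal Bf_-\ge4\kappa^2f_-+cr^{-5/2}f_-,\qquad\mathcal Bf_0\le-cr^{-5/2}.$$

These margins dominate the error in (6). Hence there is an $r_1$ such that, for all small $\kappa$ and all $r\ge r_1$,

$$\mathcal TH_{f_+}\le\Lambda H_{f_+},\qquad\mathcal TH_{f_-}\ge\Lambda H_{f_-},\qquad\mathcal TH_{f_0}\le H_{f_0}.$$

The last inequality gives a maximum principle. Suppose that $\Phi$ is continuous and tends to zero at infinity, that $\Phi\le0$ for $r\le r_1$, and that $\mathcal T\Phi\ge\Lambda\Phi$ for $r\ge r_1$. Then $\Phi\le0$ everywhere. Otherwise, at a positive maximum of $\Phi/H_{f_0}$ we would have $\Lambda\Phi\le\mathcal T\Phi\le\Phi$.

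Normalize $\max_{r\le r_1}\psi=1$. Comparison with a multiple of $H_{f_+}$ gives the upper bound in

$$c\,\frac{\mathsf K_\nu(2\kappa r)}{\mathsf K_\nu(2\kappa)}\le\psi(\theta,r)\le C\,\frac{\mathsf K_\nu(\kappa r/2)}{\mathsf K_\nu(\kappa/2)}\qquad(r\ge1).\tag{7}$$

In particular $\psi\le C$. At the point where $\psi=1$, the eigenvalue equation then gives $1\le C\int_{r'\le r_2}\psi+\frac12$ for some fixed $r_2$. Positivity of the kernel yields $\psi\ge c$ on $r\le r_1$. Comparison with a multiple of $H_{f_-}$ now gives the lower bound in (7).

*The distribution of openings.* Since $p$ depends only on $|\xi|$, the function

$$\psi^*(\theta,r)=e^{\lambda\theta}\int_0^\infty p(re^{i\theta}-r')\,\psi(\theta,r')\,r'dr'$$

satisfies $w(r)\int\psi^*(\theta,r)e^{-\gamma(\theta-\theta')^2}d\theta=\Lambda\psi(\theta',r)$. It is therefore a positive left eigenvector for the measure $r\,dr\,d\theta$, and it is integrable by (7).

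Suppose that $\mathcal T\Phi=\Lambda'\Phi$ with $|\Lambda'|=\Lambda$. Integration against $\psi^*$ forces equality in $\Lambda|\Phi|\le\mathcal T|\Phi|$, so $\Phi$ has constant phase. Thus $\Lambda$ is simple and strictly dominant. The distribution of $(\theta_n,r_n)$ in the bulk is then proportional to $\psi^*\psi$.

The dependence of the kernel on $\theta$ is bounded, so $\psi(\theta,r)\asymp\psi(0,r)\asymp\int\psi^*d\theta$. The probability density of the radius is therefore $\asymp\rho\,r\,\psi(0,r)^2$, and

$$\frac c{I_\nu(\kappa/2)}\le\rho\le\frac C{I_\nu(2\kappa)},\qquad I_\nu(\kappa)=\int_1^\infty\frac{\mathsf K_\nu(\kappa r)^2}{\mathsf K_\nu(\kappa)^2}\,r\,dr .\tag{8}$$

Because $t^\nu\mathsf K_\nu(t)$ decreases, we have $\psi\le C(1+r)^{-\nu}$, and $I_\nu\le1/(2\nu-2)$ for $\nu>1$. The small-argument behaviour of $\mathsf K_\nu$ gives

$$I_1\asymp|\ln\kappa|,\qquad I_\nu\asymp\kappa^{2\nu-2}\quad(0<\nu<1),\qquad I_0\asymp(\kappa\ln\kappa)^{-2}.$$

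For $\nu>0$ we also obtain $\langle\theta_n^2\rangle\le C\rho\int_0^\infty(1+r)^{-2\nu-2}r\,dr\le C'\rho$. The region $r\le1$ gives the reverse bound, so $\langle\theta_n^2\rangle\asymp\rho$.

*Existence of the transition.* Restrict the integral to a narrow tube around the perfect helix, with the handedness favoured by $\Gamma$. This gives $F\ge\beta D/2-C$. The chain is thus bound at low temperature and for large $D$.

To find an unbound region, first take $G_0=\Gamma=0$, and let $\mathcal P$ be convolution with $p$. For $\beta\le\beta_0$, the density $p$ dominates a fixed multiple of the Gaussian of variance $1/2\beta K$. Hence $1-\hat p(q)\ge c\min(1,|q|^2)$.

Split $\Phi\in L^2(\mathbb R^2)$ into its Fourier components with $|q|\le1$ and $|q|>1$. Let $\Phi_0$ be the value of the first component at the origin. Bernstein's inequality for the first component and Plancherel's identity for the second give

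$$\int|v|\,(\Phi-\Phi_0)^2\le C\langle\Phi,(1-\mathcal P)\Phi\rangle .$$

Now $\int v\,d^2z=\pi e^{\alpha R_0}(e^{\alpha R_0}-8)/2\alpha^2$ is positive. Completing the square in $\Phi_0$ therefore yields $\int v\Phi^2\ge-C\langle\Phi,(1-\mathcal P)\Phi\rangle$.

Since $1/w-1\ge\beta Dv$, for small $\beta D$ we get $\langle\Phi,\mathcal P\Phi\rangle\le\int\Phi^2/w$. The operator $w^{1/2}\mathcal Pw^{1/2}$ has a positive kernel, so its norm is at most $1$. Paths ending within distance $N^2$ of the start then contribute $O(N^2)$ to $Z_N$. The others contribute at most $C^Ne^{-cN^2}$. Thus $F=0$.

The same proof works for $v-a_0\chi_0$, where $\chi_0\ge1_{r\le r_c}$ is continuous with compact support and $a_0>0$ is small. Adding curvature at $\Gamma=0$ only lowers $Z_N$.

If $G_0>0$ and $\Gamma\ne0$, take $T$ so high that $\gamma$ is small and $\lambda^2\le\gamma$. Given all the $r_n$ and $|\theta_n|$, the signs of the $\theta_n$ are independent and uniform under the walk. Up to bounded end factors, the angular weight is $\prod e^{E_n/2}$, with

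$$E_n=\lambda(\theta_n+\theta_{n+1})-2\gamma(\theta_{n+1}-\theta_n)^2 .$$

Put $t_\pm=(|\theta_n|\pm|\theta_{n+1}|)^2$. The average of $e^{E_n}$ over the signs is at most

$$\tfrac12\big(e^{\gamma t_+/2-2\gamma t_-}+e^{\gamma t_-/2-2\gamma t_+}\big)=1-\tfrac34\gamma(t_++t_-)+O\big(\gamma^2(t_++t_-)^2\big)\le1 .$$

The Cauchy–Schwarz inequality between even and odd $n$ reduces this case to the previous one. So $F=0$ at high temperature here too.

*Dependence on the bond strength.* Fix $T$ and $G_0$, and let $\Gamma=0$. By convexity, $F=0$ exactly on an interval $0<D\le D_c<\infty$. Choose a small $D_0$ at which the potential $v-a_0\chi_0$ leaves the chain unbound. Jensen's inequality compares that chain with the chain at $D>D_0$ and gives, as $N\to\infty$,

$$\beta(D-D_0)\langle v\rangle+\beta D_0a_0\,\rho\le-F .\tag{9}$$

For $D<D_c$, the same comparison with $D_c$ gives $\liminf\langle v\rangle\ge0$. Hence $\rho=0$.

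Just above $D_c$ we have $dF/dD=-\beta\langle v\rangle$ almost everywhere. This is at least $c\rho$ by (9), and at most $C\rho$ because $\psi\le C$. The relation $dF/dD\asymp\rho$ can now be integrated with the help of (8).

*The reference values.* To locate their transition in the range $\nu>1$, a crude bound on the melting temperature suffices. Take $k_BT=100$ eV and drop the curvature factor, which is at most $1$. Put $g(r)=\min(1,e^{-\alpha(r-8)})$ and $H=1-g/2$. We show that $w\mathcal PH\le H$, which implies $F=0$.

For $r\le9.15$ we have $\beta Dv>0.73$, so $w<\frac12$ and the inequality holds.

For $r\ge9.15$, the region $r'\le r-1.15$ contains a disc of radius $8$ on which $|\xi|\le17.15$. On this disc $Z_*p\ge0.336$, while

$$Z_*\le2\pi\big[\tfrac12(L^2-h^2)+50+5\sqrt\pi L\big]<828 .$$

The disc thus has probability above $0.08$, and $\mathcal Pg\ge0.08\,e^{1.15\alpha}g>13g$. Therefore $\mathcal PH/H\le1-6g$. On the other hand $\ln w\le2\beta De^{2\alpha}g<5.9g$, which completes the check.

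We have proved the following.

**Theorem 2.** *Let $\nu^2=4G_0/k_BT-(\Gamma/k_BT)^2$.*

*(i) If $\nu^2<0$, the chain is bound for every $D>0$.*

*(ii) If $\Gamma=0$ or $G_0>0$, the melting temperature $T_m=\inf\{T:F=0\}$ is positive and finite. For $\nu^2\ge0$ and small $F>0$, the distribution of the radius and the closed fraction obey (7) and (8), locally uniformly in the parameters. In particular, if $\nu(T_m)>1$, then $\rho$ stays bounded away from zero as $T\uparrow T_m$, although $F\to0$.*

*(iii) For $\Gamma=0$ and fixed $T$ there is a $D_c\in(0,\infty)$ such that $F=\rho=0$ for $D<D_c$. As $\delta=D-D_c\downarrow0$:*

| curvature | binding free energy | closed fraction | transition |
|---|---|---|---|
| $G_0>k_BT/4$ | $F\asymp\delta$ | $\rho\asymp1$ | first order |
| $G_0=k_BT/4$ | $F\asymp\delta/\ln(1/\delta)$ | $\rho\asymp1/\ln(1/\delta)$ | continuous |
| $0<G_0<k_BT/4$ | $F\asymp\delta^{1/\nu}$ | $\rho\asymp\delta^{1/\nu-1}$ | continuous |
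| $G_0=0$ | $\ln(1/F)\asymp1/\delta$ | $\rho\asymp F\ln^2F$ | infinite order |

*For $G_0>0$ the remaining twist follows the closed fraction: $\langle\theta_n^2\rangle\asymp\rho$.*

*(iv) For the reference values, $\nu(T_m)\ge\sqrt2$, so melting on heating is discontinuous.*

Parts (i)–(iii) remain valid with the stacking energy $S(r_n-r_{n-1})^2e^{-b(r_n+r_{n-1}-2R_0)}$ of [10], where $S\ge0$ and $b>0$. This term multiplies the kernel by a factor symmetric in $r$ and $r'$. The factor lies between a positive constant and $1$, and it equals $1+O(e^{-br/2})$. Once it is included in $\psi^*$, every step above is unchanged. The last row of the table therefore proves, as a function of $D$, the essential singularity that was inferred numerically in [10].

## V. Conclusion

We have shown that the breather and its untwisting kink are exact solutions of the full helicoidal model whenever conditions (A)–(D) hold, with the kink given by (5). We have also followed the coupling between opening and twist to unbounded amplitude in thermal equilibrium, where it is governed by the single index $\nu$. The threshold for a first-order transition, $G_0=k_BT/4$, is about 7.5 meV at 350 K. This is far below the value proposed in [2], so even a very weak curvature term changes the order of denaturation.

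Theorem 1 concerns small breathers at rest, and we have proved neither their stability nor their mobility. It does not cover the relaxed helix at $G_0=50$ eV. There we expect the second harmonic to produce a very weak radiation, whose size remains to be determined.
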